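\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\hg}{\hat\gamma}

\begin{document}

\title[Total mean curvature under positive Ricci curvature]
{On the total mean curvature of convex boundaries under positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the total mean curvature of the boundary of a compact manifold with
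that of an isometric immersion of the boundary into a Euclidean space.
For every $n\ge5$, we construct a metric on the $n$-ball with positive Ricci
curvature and strictly convex boundary, together with an isometric embedding of
the boundary into $\R^{n+1}$, such that $\int H>\int|\vec H_0|$.
Hence the Miao--Wang inequality cannot be strengthened to an inequality of
Shi--Tam type, even for convex boundaries. The examples are obtained by opening
up a doubly covered piece of a catenoid. The first two variations of the total
mean curvature vanish along this deformation, and the third is negative.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ST}, Shi and Tam proved that the Brown--York mass is nonnegative.
Their theorem may be stated as follows. Let $(\Omega,g)$ be a compact spin
$n$-manifold of nonnegative scalar curvature, whose boundary $\Sigma$ is
connected and has mean curvature $H>0$. If $\Sigma$ is isometric to a strictly
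convex hypersurface in $\R^n$, with mean curvature vector $\vec H_0$, then
\begin{equation}\label{eq-ST}
\int_\Sigma H\,dv\le\int_\Sigma|\vec H_0|\,dv .
\end{equation}

Few metrics are induced on convex hypersurfaces. On the other hand, by Nash's
theorem, $\Sigma$ always has an isometric immersion into some $\R^N$. Miao and
Wang \cite[Theorem 1.2]{MW} showed that any such immersion can serve as a
reference if the curvature assumption is strengthened to $\Ric\ge0$. Using
Reilly's formula, they obtained
\begin{equation}\label{eq-MW}
\int_\Sigma H\,dv\le\int_\Sigma\frac{|\vec H_0|^2}{H}\,dv .
\end{equation}
This extends a rigidity result of Hang and Wang \cite{HW}. Hijazi and Montiel
\cite{HM} proved an inequality of the same form for spin manifolds of
nonnegative scalar curvature, with a hypersurface as the reference. For other
upper bounds on the total mean curvature, see \cite{MM,SWW,FHH}.

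By the Cauchy--Schwarz inequality, \eqref{eq-ST} implies \eqref{eq-MW}. It also
has the advantage that its right side does not involve the interior of
$\Omega$. The comparison with \cite{ST} made in \cite{MW} therefore leaves open
the following question, although no conjecture is formulated there.
\begin{quote}
\emph{Suppose that $\Ric\ge0$ and that $\Sigma$ is convex in $(\Omega,g)$. Does
\eqref{eq-ST} hold for every isometric immersion of $\Sigma$ into a Euclidean
space?}
\end{quote}
For $n=2$ the answer is yes, by the Gauss--Bonnet theorem and Fenchel's theorem.
Our main result gives a negative answer in all dimensions $n\ge5$.

\begin{thm}\label{thm-main}
For every $n\ge5$, there exist a smooth metric $g$ on the closed $n$-ball
$\Omega$ and a smooth isometric embedding $X:\Sigma=\p\Omega\to\R^{n+1}$ such
that $g$ has positive Ricci curvature, $\Sigma$ is strictly convex in
$(\Omega,g)$, and
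\[
\int_\Sigma H\,dv>\int_\Sigma|\vec H_0|\,dv .
\]
\end{thm}

We do not settle the question for $n=3,4$. Remark \ref{rmk-low} explains why the
construction requires $n\ge5$.

The manifold $\Omega$ will be a thin neighborhood of an $(n-1)$-manifold $D$, so
that $\Sigma$ is close to the double of $D$. The curvature condition we need on
$D$ is the following one. It allows the Ricci curvature of $D$ to be negative.

\begin{df}\label{df-adm}
A compact Riemannian manifold $(D,\gamma)$ with nonempty boundary is called
admissible if $\p D$ is strictly convex and there is a smooth function $w$,
positive on all of $D$, such that
\begin{equation}\label{eq-adm}
\nabla^2w<w\,\Ric\qquad\text{and}\qquad\Delta w<0\qquad\text{on }D.
\end{equation}
\end{df}

Let $Y:D\to\R^N$ be an embedding. Let $G$ be a smooth function which is positive
in the interior of $D$, with $G=0$ and $dG\ne0$ on $\p D$. The embedding
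$(Y,G):D\to\R^{N+1}$ induces the metric $\gamma=dY^2+dG^2$. Denote its mean
curvature vector by $\vec H$, and set
\begin{equation}\label{eq-E}
\E(Y,G)=\int_D|\vec H|\,dv_\gamma-\int_{\p D}\alpha\,dv ,
\qquad \alpha=\arcsin|\nabla G|_\gamma .
\end{equation}
Here $\alpha$ is the angle at which the image meets the hyperplane
$\R^N\times\{0\}$.

\begin{thm}\label{thm-double}
Suppose $(D,dY^2+dG^2)$ is admissible. Given $\epsilon>0$, there exist a compact
manifold $(\Omega,g)$ of dimension $\dim D+1$, with positive Ricci curvature and
strictly convex boundary $\Sigma$, and an isometric embedding
$X:\Sigma\to\R^{N+1}$, such that
\[
\int_\Sigma\big(H-|\vec H_0|\big)\,dv\ge-2\,\E(Y,G)-\epsilon .
\]
If $D$ is diffeomorphic to a ball, then so is $\Omega$.
\end{thm}

Thus it is enough to make $\E$ negative. If $Y$ is minimal and $G\equiv0$, both
terms in \eqref{eq-E} vanish. We will show that, for $G=\varepsilon u$ with $u$
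superharmonic, a suitable correction of $Y$ of order $\varepsilon^2$ gives
$\E=\varepsilon^3\C(u)+O(\varepsilon^4)$, where
\begin{equation}\label{eq-C}
\C(u)=\frac13\int_D\Big[\nabla^2u(\nabla u,\nabla u)-|\nabla u|^2\Delta u\Big]dv .
\end{equation}
We then take $D$ to be a domain next to the neck $\mS^k$, $k=n-2$, of the
catenoid in $\R^n$. For the functions $u$ that we use, the sign of $\C(u)$ is
decided by the quadratic form
\begin{equation}\label{eq-form}
\int_B\Big(|\nabla\phi|^2-\frac{k^2}2\phi^2\Big)dv
\end{equation}
on a cap $B\subset\mS^k$, with $\phi=0$ on $\p B$. Admissibility permits $B$ to
be almost a hemisphere, whose first Dirichlet eigenvalue is $k$. The inequality
$k<k^2/2$ holds exactly when $n\ge5$.

The passage from \eqref{eq-adm} to positive Ricci curvature by a warped product
is standard in the theory of the Bakry--\'Emery tensor; see \cite{Lott}. The
importance of cubic terms in the expansion of the total mean curvature is known
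from work on the Minkowski inequality near the sphere; see \cite{CEK}.

Section \ref{sec-prelim} contains notation and a lemma which improves the
function $w$ near $\p D$. Theorem \ref{thm-double} is proved in Section
\ref{sec-double}, and the expansion of $\E$ is derived in Section
\ref{sec-graphs}. In Section \ref{sec-examples} we construct the domain in the
catenoid and deduce Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

All objects are smooth up to the boundary. The second fundamental form $\II$ of
a boundary is taken with respect to the outward normal, so that it is positive
on the Euclidean ball, and $H=\tr\II$. Strict convexity means $\II>0$. The mean
curvature vector of an isometric immersion $X$ is $\Delta X$.

If $W>0$ is a function on $(D,\hg)$, the Ricci tensor of $g=\hg+W^2dt^2$ on
$D\times\R$ is
\begin{equation}\label{eq-warp}
\Ric_g=\Ric_{\hg}-W^{-1}\hat\nabla^2W-(W\hat\Delta W)\,dt^2 .
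\end{equation}
The slices $\{t=\mathrm{const}\}$ are totally geodesic. For a function $s$ on
$D$,
\begin{equation}\label{eq-warp-hess}
\begin{split}
\nabla_g^2s&=\hat\nabla^2s+W\langle\hat\nabla W,\hat\nabla s\rangle\,dt^2,\\
\nabla_g^2t&=-W^{-1}(dW\otimes dt+dt\otimes dW).
\end{split}
\end{equation}

We use the usual regularized minimum. Fix a smooth convex function $\theta$ on
$\R$ with $\theta(x)=0$ for $x\le-1$ and $\theta(x)=x$ for $x\ge1$. Given
functions $f_1,f_2$ and a number $\lambda>0$, let
\[
q=f_1-f_2,\qquad m=m_\lambda(f_1,f_2)=f_1-\lambda\,\theta(q/\lambda).
\]
Then $\min\{f_1,f_2\}-\lambda\le m\le\min\{f_1,f_2\}$, and $m=\min\{f_1,f_2\}$
wherever $|q|\ge\lambda$. With $\theta'\in[0,1]$ and $\theta''\ge0$ evaluated at
$q/\lambda$, we have
\begin{equation}\label{eq-min}
\begin{split}
dm&=(1-\theta')\,df_1+\theta'\,df_2,\\
\nabla^2m&=(1-\theta')\nabla^2f_1+\theta'\,\nabla^2f_2
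-\lambda^{-1}\theta''\,dq\otimes dq .
\end{split}
\end{equation}

Now let $(D,\gamma)$ be admissible, and let $s$ be the distance to $\p D$. On a
collar $[0,s_0]\times\p D$ we write $\gamma=ds^2+\gamma_s$. By strict convexity,
we may choose $s_0$ and $\kappa>0$ so that
\begin{equation}\label{eq-collar}
\nabla^2s\le-\kappa\gamma_s\quad\text{on the collar},\qquad \kappa s_0\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem-weight}
Let $A>0$ be a constant with $\Ric\ge-A\gamma$. There exist $s_1\in(0,s_0)$ and
a positive function $W$ on $D$ satisfying \eqref{eq-adm} such that, on
$\{s\le s_1\}$, the function $W$ depends only on $s$ and
\[
\nabla^2W\le-(A+1)W\gamma .
\]
\end{lemma}

\begin{proof}
Let $w$ be as in Definition \ref{df-adm}. On the collar, put
\[
v=\tfrac12\min w+L\big(s-\tfrac12\kappa s^2\big).
\]
By \eqref{eq-collar}, $\nabla^2v\le-\frac12L\kappa\gamma$. Choose $L$ so large
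that $v(s_0)>\max w+1$ and $\frac12L\kappa\ge(A+1)(\max w+1)$. Then
$\nabla^2v\le-(A+1)v\gamma$ on $\{v\le w+1\}$. Hence there is $c_0>0$ such that
\[
\nabla^2v\le v\,\Ric-c_0\gamma\ \text{ on }\{v\le w+1\},\qquad
\nabla^2w\le w\,\Ric-c_0\gamma\ \text{ on }D.
\]
For small $\lambda$, let $W=m_\lambda(v,w)$ on the collar and $W=w$ elsewhere.
This function is smooth and positive, and it equals $v$ near $\p D$. Since
$\theta'<1$ only where $v<w+\lambda$, and since
$(1-\theta')v+\theta'w=W+O(\lambda)$, it follows from \eqref{eq-min} that
\[
\nabla^2W\le W\,\Ric-c_0\gamma+O(\lambda),\qquad\Delta W<0 .
\]
The lemma follows on taking $\lambda$ small.
\end{proof}

\section{Fill-ins of doubled submanifolds}\label{sec-double}

In this section we prove Theorem \ref{thm-double}. The images of $(Y,G)$ and
$(Y,-G)$ meet in a crease along $Y(\p D)$. We round off this crease at a small
scale $\tau$, and then construct a manifold whose boundary metric is exactly the
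resulting metric. The constants in $O(\cdot)$ do not depend on $\tau$.

Let $y=(y^i)$ be local coordinates on $\p D$; a subscript $i$ on $G$ or $T$
denotes $\p/\p y^i$. Shrinking $s_0$, we may assume that $G_s>0$ on the collar.
Since $|Y_s|^2+G_s^2=1$ and $Y$ is an immersion, we also have $G_s<1$.

\subsection{The embedding}
Let $\beta(x)=\exp(-x/(1-x))$ for $x<1$ and $\beta(x)=0$ for $x\ge1$. Put
$b(s)=\beta(s/\tau)$. Then
\begin{equation}\label{eq-b}
b(0)=1,\qquad b=0\ \text{ for }s\ge\tau,\qquad -b'\ge b/\tau\ \text{ for }s\ge0 .
\end{equation}
Let $S(r)$ solve $S''=-b(S)b'(S)$ with $S(0)=S'(0)=0$. It is even and convex,
$S''(0)>0$, and
\[
S'^2+b(S)^2=1 .
\]
Moreover, $S(r)=\tau S_1(r/\tau)$ with $S_1$ independent of $\tau$. By Whitney's
theorem \cite{Wh}, a smooth even function of $r$, possibly depending on
parameters, is a smooth function of $r^2$ and the parameters. It is therefore a
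smooth function of $S$ and the parameters.

Let $\Sigma$ be the double of $D$, and let $\varpi:\Sigma\to D$ be the
projection. Near $\p D$ we give $\Sigma$ the smooth coordinates $(r,y)$, where
$s=S(r)$ and the sign of $r$ distinguishes the upper and the lower copy of $D$.
Then $\varpi$ is smooth. Functions on $D$ will be regarded as functions on
$\Sigma$. For $s\le s_0/2$ define
\begin{equation}\label{eq-T}
T(r,y)=\int_0^r\sqrt{b^2+S'^2G_s^2}\;dr .
\end{equation}
The integrand is smooth, even and positive. For $\tau\le s\le s_0/2$ we have
$T=\pm(G+c_\tau(y))$, where $c_\tau>0$ and $c_\tau=O(\tau)$ in every
$C^j(\p D)$. Extend $T$ to $\Sigma$ by
\[
T=\pm\big(G+\chi(s)c_\tau(y)\big)\qquad\text{on }\{s\ge\tau\},
\]
where $\chi\ge0$ is a fixed cutoff function, equal to $1$ on $[0,s_0/2]$ and
supported in $[0,s_0)$. Let
\[
X=(Y\circ\varpi,\,T):\Sigma\to\R^{N+1},\qquad\gamma_\tau=dX^2 .
\]
The function $T$ is positive on the open upper copy and negative on the open
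lower copy, and $T_r=1$ at $r=0$. Hence $X$ is an embedding.

\begin{lemma}\label{lem-metric}
For small $\tau$, there is a smooth metric $\hg$ on $D$ such that
\begin{equation}\label{eq-split}
\gamma_\tau=\varpi^*\hg+b^2dr^2 .
\end{equation}
It has the following properties:
\begin{enumerate}
\item[(i)] $\hg=\gamma+O(\tau)$ in $C^0(D)$ and in $C^2(\{s\ge\tau\})$;
\item[(ii)] $\hat\nabla^2s=\nabla^2s+O(\tau)$ uniformly on the collar;
\item[(iii)] the curvature of $\hg$ is bounded independently of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the interior of $D$, equation \eqref{eq-split} defines $\hg=\gamma+h$ with
$h=dT^2-dG^2-b^2dr^2$. On $\{s\ge\tau\}$ it is clear that $h=O(\tau)$ in $C^2$.
On $\{s\le2\tau\}$, in the coordinates $(s,y)$, we get from \eqref{eq-T} that
\[
h_{ss}=0,\qquad h_{si}=\frac{T_rT_i}{S'}-G_sG_i,\qquad h_{ij}=T_iT_j-G_iG_j .
\]
In this region $T=\tau\tilde T(r/\tau,y,\tau)$ and
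$G=\tau\tilde G(s/\tau,y,\tau)$, where $\tilde T$ and $\tilde G$ are smooth up
to $\tau=0$, and $\tilde T$ is odd in its first variable. The function $S_1'$ is
odd, and its only zero is simple. Thus $h_{si}$ and $h_{ij}$ are smooth and even
in $r$, and Whitney's theorem gives
\[
h_{si}=\tau\,\tilde h_i(s/\tau,y,\tau),\qquad
h_{ij}=\tau^2\,\tilde h_{ij}(s/\tau,y,\tau)
\]
with $\tilde h_i$, $\tilde h_{ij}$ smooth. This proves (i) and the smoothness of
$\hg$ up to $\p D$. It also shows that all first derivatives of $h$ are
$O(\tau)$, except for $\p_sh_{si}=O(1)$, and that all second derivatives are
$O(1)$, except for $\p_s^2h_{si}$.

Among the Christoffel symbols of the first kind, $\p_sh_{si}$ occurs only in
$\hat\Gamma_{ss,i}$. In $(\hat\nabla^2s)_{ab}=-\hg^{sc}\hat\Gamma_{ab,c}$, this
symbol is multiplied by $\hg^{si}=O(\tau)$. This proves (ii). Finally,
$\p_s^2h_{si}$ could occur only in a component $\hat R_{abcd}$ with three indices
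equal to $s$, and such components vanish. This proves (iii).
\end{proof}

\begin{lemma}\label{lem-H0}
The mean curvature vector $\vec H_0$ of $X$ satisfies
\[
\int_\Sigma|\vec H_0|\,dv\le\pi|\p D|+2\,\E(Y,G)+O(\tau).
\]
\end{lemma}

\begin{proof}
On $\{s\ge\tau\}$ we have $X=(Y,\pm G)+O(\tau)$ in $C^2$. This region
contributes $2\int_D|\vec H|\,dv_\gamma+O(\tau)$.

On $\{s\le\tau\}$ we have $r=O(\tau)$. In the coordinates $(r,y)$,
\begin{equation}\label{eq-gtau}
\gamma_\tau=dr^2+\gamma_s+O(\tau),
\end{equation}
and the coefficients of $\gamma_\tau$ have bounded first derivatives by the
proof of Lemma \ref{lem-metric}. The first and second derivatives of $X$ are
bounded, except for $X_{rr}=O(1/\tau)$. Hence $\vec H_0=X_{rr}+O(1)$. Write
\[
X_r=(S'Y_s,\,T_r)=(e\cos\psi,\ \sin\psi),\qquad e=Y_s/|Y_s|,
\]
where $\psi\in(0,\pi)$ and $\cos\psi=S'\sqrt{1-G_s^2}$. Then $e_r=O(1)$, and
$\sin\psi\ge G_s$ is bounded away from $0$. Since $S''\ge0$ and
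\[
-\psi_r\sin\psi=S''\sqrt{1-G_s^2}+O(1),
\]
we obtain $|X_{rr}|\le-\psi_r+O(1)$. Across the region, $\psi$ goes from
$\pi-\alpha+O(\tau)$ to $\alpha+O(\tau)$. So the region contributes at most
$\int_{\p D}(\pi-2\alpha)\,dv+O(\tau)$, and the lemma follows.
\end{proof}

\subsection{The fill-in}
By Lemma \ref{lem-metric}(iii), we can fix $A>0$ such that
$\Ric_\gamma\ge-A\gamma$ and $\Ric_{\hg}\ge-A\hg$ for all small $\tau$. Let $W$
and $s_1$ be given by Lemma \ref{lem-weight}. They do not depend on $\tau$, and
we take $\tau<s_1$. On $\{s\le s_1\}$, Lemma \ref{lem-metric}(i) and (ii) give
\[
\hat\nabla^2W=W''ds^2+W'\hat\nabla^2s=\nabla^2W+O(\tau)<-AW\hg
\]
for small $\tau$. On $\{s\ge s_1\}$ we have $\hg\to\gamma$ in $C^2$. So $W$
satisfies \eqref{eq-adm} with respect to $\hg$ on all of $D$. By
\eqref{eq-warp}, the metric
\[
g=\hg+W^2dt^2
\]
on $D\times\R$ has positive Ricci curvature.

Let $f(r)=\int_0^r(b/W)\,dr$. This odd function is locally constant on
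$\{s\ge\tau\}$, so it extends to $\Sigma$. Since $f'(0)>0$, its square is a
smooth function on $D$ which is positive in the interior and vanishes simply on
$\p D$. Therefore
\[
\Omega=\{(p,t)\in D\times\R:\ t^2\le f^2(p)\}
\]
is a smooth compact manifold with boundary. The map $(\varpi,f)$ is a
diffeomorphism from $\Sigma$ onto $\p\Omega$. It pulls $g$ back to
$\varpi^*\hg+b^2dr^2$, which equals $\gamma_\tau$ by \eqref{eq-split}. Thus $X$
is an isometric embedding of $\p\Omega$.

\begin{lemma}\label{lem-H}
For small $\tau$, the boundary of $(\Omega,g)$ satisfies $\II\ge0$ and
\[
\int_\Sigma H\,dv=\pi|\p D|+O(\tau).
\]
\end{lemma}

\begin{proof}
On $\{s\ge\tau\}$, the boundary lies in two slices $\{t=\mathrm{const}\}$, so
$\II=0$ there.

On $\{s\le\tau\}$, the boundary is the preimage under $(s,t)$ of the curve
$r\mapsto(S(r),f(r))$. This curve has unit speed for the metric
$g_2=ds^2+W(s)^2dt^2$, which we extend slightly to $s<0$. Its outward normal is
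$-b\,\p_s+(S'/W)\p_t$, and its geodesic curvature is
\[
\varkappa=-\frac{(Wb)'}{W}=-b'-\frac{W'}{W}\,b ,
\]
where the primes on $b$ and $W$ denote $d/ds$. Let $F(s,t)$ be the signed
$g_2$-distance to the curve, positive outside. Along $\Sigma$ we have $F_s=-b$,
and $|\nabla F|_g=1+O(\tau)$. By \eqref{eq-warp-hess} and Lemma
\ref{lem-metric},
\begin{align*}
\nabla_g^2F&=\nabla_{g_2}^2F
+F_s\Big[\hat\nabla^2s+WW'\big(|\hat\nabla s|^2-1\big)dt^2\Big]\\
&=\nabla^2_{g_2}F-b\big[\nabla^2s+O(\tau)\big].
\end{align*}
Restricting this to $T\Sigma$, we get
\begin{equation}\label{eq-II}
|\nabla F|_g\,\II=\varkappa\,dr^2-b\big[\nabla^2s+O(\tau)\big].
\end{equation}
By \eqref{eq-collar} and \eqref{eq-b}, the right side is at least
\[
b\,\big[(\tau^{-1}-O(1))\,dr^2+\kappa\gamma_s+O(\tau)\big],
\]
which is nonnegative for small $\tau$.

It follows from \eqref{eq-gtau} and \eqref{eq-II} that $H=-b'+O(1)$ on
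$\{s\le\tau\}$. Since $|dr|=ds/\sqrt{1-b^2}$ on each of the two copies,
\[
\int(-b')\,dr=2\int_0^1\frac{db}{\sqrt{1-b^2}}=\pi .
\]
This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-double}]
By Lemmas \ref{lem-H0} and \ref{lem-H}, the required integral inequality holds
for small $\tau$, with $\Ric_g>0$ and $\II\ge0$. Fix such a $\tau$. Choose a
function $\varphi$ on $\Omega$ which vanishes on $\Sigma$ and has outward normal
derivative $1$. For small $\eta>0$, the metric $e^{2\eta\varphi}g$ still has
positive Ricci curvature. It induces the same metric $\gamma_\tau$ on $\Sigma$,
and its second fundamental form is $\II+\eta\gamma_\tau>0$. In particular, its
total mean curvature is larger than that of $g$.

If $D$ is identified with the unit ball, then $f^2/(1-|p|^2)$ is smooth and
positive. Rescaling $t$ by its square root identifies $\Omega$ with
$\{|p|^2+t^2\le1\}$.
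\end{proof}

\section{Graphs over minimal hypersurfaces}\label{sec-graphs}

We next expand $\E$ near a minimal hypersurface. The mean curvature vector of
the graph of $\varepsilon u$ has a component of order $\varepsilon^2$ along the
normal of the hypersurface. We remove it by solving a Jacobi equation.

\begin{prop}\label{prop-cubic}
Let $D$ be a compact $(n-1)$-manifold with boundary, and let $Y:D\to\R^n$ be a
minimal embedding. Assume that its unit normal $\mathbf n$ satisfies
$\langle\mathbf n,e_1\rangle>0$ on $D$. Let $u$ be a function with $u=0$ on
$\p D$ and $\Delta u<0$ on $D$. Then there is a function $\zeta$ on $D$ such
that
\[
\E\big(Y+\varepsilon^2\zeta\mathbf n,\ \varepsilon u\big)
=\varepsilon^3\,\C(u)+O(\varepsilon^4)\qquad\text{as }\varepsilon\downarrow0 .
\]
Here $\C(u)$ is given by \eqref{eq-C}, computed in the metric $dY^2$.
\end{prop}

\begin{proof}
By the maximum principle and Hopf's lemma, $u>0$ in the interior and $du\ne0$ on
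$\p D$. Let $\mathcal A=\langle\nabla^2Y,\mathbf n\rangle$, and let
$J=\Delta+|\mathcal A|^2$ be the Jacobi operator. The function
$\langle\mathbf n,e_1\rangle$ is positive on $D$ and is annihilated by $J$.
Hence the Dirichlet problem for $J$ is uniquely solvable, and we define $\zeta$
by
\[
J\zeta=\mathcal A(\nabla u,\nabla u),\qquad\zeta|_{\p D}=0 .
\]
The embedding $Y_\varepsilon=Y+\varepsilon^2\zeta\mathbf n$ has induced metric
$g_\varepsilon=dY^2+O(\varepsilon^2)$ and second fundamental form
$\mathcal A_\varepsilon=\mathcal A+O(\varepsilon^2)$, with
\[
\tr_{g_\varepsilon}\mathcal A_\varepsilon
=\varepsilon^2J\zeta+O(\varepsilon^4).
\]

Let $G=\varepsilon u$ and $V=(1+|\nabla G|^2)^{1/2}$. In this paragraph and the
next, derivatives of $G$ are taken with respect to $g_\varepsilon$. The image of
$(Y_\varepsilon,G)$ is a graph in the cylinder $Y_\varepsilon(D)\times\R$. Up to
sign, the component of $\vec H$ tangent to the cylinder is
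\[
h=-\dv(\nabla G/V)=-\varepsilon\Delta u+O(\varepsilon^3)>0 .
\]
The component normal to the cylinder is the trace of $\mathcal A_\varepsilon$
with respect to $\gamma=g_\varepsilon+dG^2$. It equals
\[
\tr_{g_\varepsilon}\mathcal A_\varepsilon
-V^{-2}\mathcal A_\varepsilon(\nabla G,\nabla G)=O(\varepsilon^4).
\]
Therefore $|\vec H|=h+O(\varepsilon^4)$.

We have $dv_\gamma=V\,dv_{g_\varepsilon}$ and $\sin\alpha=|\nabla G|/V$. The
divergence theorem gives
$\int_Dh\,dv_{g_\varepsilon}=\int_{\p D}\sin\alpha\,dv$. Hence
\begin{align*}
\E(Y_\varepsilon,G)
&=\int_Dh\,(V-1)\,dv_{g_\varepsilon}-\int_{\p D}(\alpha-\sin\alpha)\,dv
+O(\varepsilon^4)\\
&=\varepsilon^3\Big[-\frac12\int_D|\nabla u|^2\Delta u\,dv
-\frac16\int_{\p D}|\nabla u|^3\,dv\Big]+O(\varepsilon^4).
\end{align*}
Applying the divergence theorem to $|\nabla u|^2\nabla u$, we find
\[
-\int_{\p D}|\nabla u|^3\,dv
=\int_D\big[2\nabla^2u(\nabla u,\nabla u)+|\nabla u|^2\Delta u\big]dv .
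\]
So the coefficient of $\varepsilon^3$ is $\C(u)$.
\end{proof}

\section{Examples}\label{sec-examples}

Let $k=n-2\ge3$, and let $\sigma$ be the round metric on $\mS^k\subset\R^{k+1}$.
Define $a(s)$ and $z(s)$, for $s\in\R$, by
\[
a''=ka^{-2k-1},\quad a(0)=1,\quad a'(0)=0,\qquad z'=a^{-k},\quad z(0)=0 .
\]
Then $a'^2+z'^2=1$, and
\[
Y(s,\omega)=\big(a(s)\,\omega,\ z(s)\big),\qquad(s,\omega)\in\R\times\mS^k,
\]
is the catenoid in $\R^n$. In this section $s$ always denotes this coordinate.
The induced metric is $ds^2+a^2\sigma$, the unit normal is
$\mathbf n=(z'\omega,-a')$, and the components of $Y$ are harmonic. We have
$a\ge1$, $sa'\ge0$ and $|a'|\le k|s|$. Moreover,
\begin{align}
\Ric&=-k^2a^{-2k-2}ds^2-a^{-2k}\sigma\ \ge\ -k^2ds^2-\sigma,\label{eq-ric}\\
\nabla^2z&=-ka^{-k-1}a'\,ds^2+a^{1-k}a'\,\sigma .\label{eq-hessz}
\end{align}

Let $x=\langle\omega,e_1\rangle$. On the hemisphere $\{x\ge0\}$ we have
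$\int|\nabla x|_\sigma^2=k\int x^2$, and $k<k^2/2$. So we can fix a small
$c\in(0,1)$ such that the function $\phi=x-c$ and the cap $B=\{x\ge c\}$ satisfy
\begin{equation}\label{eq-I}
I:=\int_B\Big(|\nabla\phi|_\sigma^2-\frac{k^2}2\phi^2\Big)dv_\sigma<0 .
\end{equation}
Define
\[
\Lambda=16k^2/c^2,\qquad P=\phi-\Lambda s^2,\qquad K=\{P\ge0\}.
\]
On the compact set $K$ we have
\[
x\ge c,\qquad 0\le P\le1,\qquad k|s|\le c/4,\qquad \tfrac12\le z'\le1 ;
\]
the last bound follows from $a\le1+ks^2/2$.

\begin{lemma}\label{lem-P}
On $K$,
\begin{equation}\label{eq-hessP}
\nabla^2P\le-3k^2ds^2-(x-c/4)\,\sigma ,
\end{equation}
and the positive function $w=P+c/2$ satisfies \eqref{eq-adm}.
\end{lemma}

\begin{proof}
A computation gives
\[
\nabla^2P=-2\Lambda\,ds^2-(x+2\Lambda saa')\,\sigma
-\frac{a'}a\,(ds\otimes dx+dx\otimes ds).
\]
Since $|a'/a|\le c/4$ and $|dx|_\sigma\le1$, the last term is at most
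$\frac c4(ds^2+\sigma)$. This proves \eqref{eq-hessP}, and in particular
$\Delta w<0$. Since $0<w\le x-c/2\le1$, it follows from \eqref{eq-ric} that
\[
w\,\Ric\ge-k^2ds^2-(x-c/2)\,\sigma>\nabla^2w .\qedhere
\]
\end{proof}

For small $\delta>0$, set
\[
\rho=z+\delta^2P,\qquad\lambda=\delta^3,\qquad
u=m_\lambda(\rho,\delta P),\qquad D=\{u\ge0\}.
\]
Thus $u$ is a smoothing of $\min\{z,\delta P\}$; the term $\delta^2P$ will make
$\p D$ strictly convex. Since $u\le\delta P$, we have $D\subset K$. As in Section
\ref{sec-prelim}, we write $q=\rho-\delta P$, and $\theta',\theta''$ are
evaluated at $q/\lambda$. The constants in $O(\cdot)$ below do not depend on
$\delta$.

\begin{lemma}\label{lem-D}
For small $\delta$, the set $D$ is a smooth closed ball with strictly convex
boundary $\{u=0\}$, and $\Delta u<0$ on $D$.
\end{lemma}

\begin{proof}
Let $\mu=(1-\theta')\delta^2+\theta'\delta>0$. By \eqref{eq-min},
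\[
du=(1-\theta')\,dz+\mu\,dP,\qquad
\Delta u=\mu\,\Delta P-\lambda^{-1}\theta''|\nabla q|^2 .
\]
So $\Delta u<0$ on $K$.

The function $u$ depends only on $(s,x)$, and $u_x=\mu$. Hence its critical
points in $K$ lie on the line $\omega=e_1$. On this line,
\[
u_s=(1-\theta')z'-2\mu\Lambda s,\qquad u_{ss}\le(1-\theta')z''-2\mu\Lambda .
\]
At $(0,e_1)$ we have $\theta'=0$ and $u=\delta^2(1-c)>0$. Thus $u_s>0$ for
$s\le0$, and $u_{ss}<0$ for $s\ge0$. It follows that the only critical point of
$u$ in $K$ is its positive maximum. The Hessian there is
$u_{ss}\,ds^2-\mu\sigma<0$. Hence $0$ is a regular value, and $D$ is a ball by
Morse theory.

To prove strict convexity, it suffices to show that $\nabla^2u<0$ at each point
of $\{u=0\}$. By \eqref{eq-min} and \eqref{eq-hessP}, we only need
$\nabla^2\rho<0$ at those points where $\theta'<1$. At such a point,
$\rho<\delta P+\lambda$ and $0\le\min\{\rho,\delta P\}\le\lambda$. Hence
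$0\le\rho\le2\lambda$, which gives $-\delta^2\le z\le2\delta^3$ and
$-2\delta^2\le s\le4\delta^3$. By \eqref{eq-hessz},
\[
\nabla^2z\le2k^2\delta^2\,ds^2+4k\delta^3\,\sigma .
\]
Together with \eqref{eq-hessP}, this yields
\[
\nabla^2\rho\le-k^2\delta^2\,ds^2-\big(\tfrac34c\,\delta^2-4k\delta^3\big)\sigma<0
\]
for small $\delta$.
\end{proof}

\begin{prop}\label{prop-negative}
With $I$ as in \eqref{eq-I}, we have
\[
3\,\C(u)\le I\,\delta^2+O(\delta^3).
\]
\end{prop}

\begin{proof}
Let $E=(1-\theta')\nabla^2\rho+\theta'\delta\,\nabla^2P$. By \eqref{eq-min}, the
integrand in \eqref{eq-C} is $Q_1+Q_2$, where
\[
Q_1=E(\nabla u,\nabla u)-|\nabla u|^2\tr E,\qquad
Q_2=\lambda^{-1}\theta''\,|du\wedge dq|^2 .
\]
For small $\delta$, we have $q_s=z'+2(\delta-\delta^2)\Lambda s\ge\frac14$ on
$K$. On $K\cap\{|q|\le\lambda\}$ we have $s=O(\delta)$, and hence
$q_s=1+O(\delta)$. For each $\omega\in B$, the set of $s$ with $(s,\omega)\in K$
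is an interval.

We first estimate $Q_2$. Since $du=d\rho-\theta'dq$,
\[
du\wedge dq=d\rho\wedge dq=-\delta\,dz\wedge dP=-\delta z'\,ds\wedge d\phi .
\]
The volume form is $a^k\,ds\,dv_\sigma$, and $z'^2a^{k-2}\le1$. On each of the
above intervals, $\int\lambda^{-1}\theta''\,ds\le1+O(\delta)$. Therefore
\begin{equation}\label{eq-Q2}
\int_DQ_2\,dv\le\delta^2\int_B|\nabla\phi|^2_\sigma\,dv_\sigma+O(\delta^3).
\end{equation}

We turn to $Q_1$, which is bounded independently of $\delta$. The set
$D\cap\{|q|<\lambda\}$ has volume $O(\delta^3)$. On $D\cap\{q\ge\lambda\}$ we
have $u=\delta P$, so $Q_1=O(\delta^3)$. The rest of $D$ is the layer
\[
L=\big\{-\delta^2P\le z\le(\delta-\delta^2)P-\delta^3\big\},
\]
on which $u=\rho$ and $s=O(\delta)$. For $s=O(\delta)$ we have
\[
z=s+O(\delta^3),\qquad P=\phi+O(\delta^2),\qquad a=1+O(\delta^2).
\]
Hence $L$ differs from $\{\omega\in B,\ 0\le s\le\delta\phi\}$ by a set of
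volume $O(\delta^2)$, on which $s=O(\delta)$. Since $z$ is harmonic, on $L$ we
have
\[
Q_1=z''z'^2+O(\delta^2)=-k^2s+O(\delta^2).
\]
Consequently,
\begin{equation}\label{eq-Q1}
\begin{split}
\int_DQ_1\,dv&=-k^2\int_B\int_0^{\delta\phi}s\,ds\,dv_\sigma+O(\delta^3)\\
&=-\frac{k^2}2\,\delta^2\int_B\phi^2\,dv_\sigma+O(\delta^3).
\end{split}
\end{equation}
Adding \eqref{eq-Q2} and \eqref{eq-Q1} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\delta$ so small that Lemma \ref{lem-D} applies and $\C(u)<0$. This is
possible by \eqref{eq-I} and Proposition \ref{prop-negative}. By Lemmas
\ref{lem-P} and \ref{lem-D}, $(D,dY^2)$ is an admissible ball of dimension
$n-1$. On $D$ we have $\langle\mathbf n,e_1\rangle=z'x>0$. Proposition
\ref{prop-cubic} therefore gives embeddings
$Y_\varepsilon=Y+\varepsilon^2\zeta\mathbf n$ of $D$ into $\R^n$ with
\[
\E(Y_\varepsilon,\varepsilon u)<0
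\]
for all small $\varepsilon>0$.

The metrics $dY_\varepsilon^2+\varepsilon^2du^2$ converge smoothly to $dY^2$.
Since admissibility is an open condition in $C^2$, they are admissible for small
$\varepsilon$. Fix such an $\varepsilon$, and apply Theorem \ref{thm-double}
with $N=n$ and $\epsilon=|\E(Y_\varepsilon,\varepsilon u)|$.
\end{proof}

\begin{remark}\label{rmk-low}
The form \eqref{eq-form} can be written as
\[
\int_B\Big(|\nabla\phi|^2+\tfrac12\Ric(\nu,\nu)\,\phi^2\Big)dv ,
\]
where $\nu$ is the unit normal of the totally geodesic hypersurface $B$ in the
catenoid. For $n=3,4$, no other minimal submanifold makes this form negative
while \eqref{eq-adm} holds. Indeed, on a minimal submanifold of dimension $n-1$
in a Euclidean space, the Gauss equation gives
\[
0\ge\Ric(\nu,\nu)\ge(n-2)\tr_B\Ric .
\]
Taking the trace of the first inequality in \eqref{eq-adm} along $B$ gives
$\Delta_Bw<w\tr_B\Ric$. Hence
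$\int_B(|\nabla\phi|^2+\phi^2\tr_B\Ric)\,dv\ge0$ whenever $\phi=0$ on $\p B$.
So the form is nonnegative if $n-2\le2$.
\end{remark}

\end{document}
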